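\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\bigskip}
\def\C{{\mathbb C}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\lf{{\mathfrak l}}
\def\tf{{\mathfrak t}}
\def\LL{{\mathcal L}}
\def\PP{{\mathcal P}}
\def\EE{{\mathcal E}}
\def\TT{{\mathcal T}}
\def\KK{{\mathcal K}}
\def\e{{\rm e}}
\def\ad{{\rm ad}\,}
\def\ord{{\rm ord}\,}
\def\gr{{\rm gr}}
\def\tN{\widetilde N}

\title{Uniqueness of transversal slices and a Katsylo theorem for all conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a complex connected reductive group. We prove that two Sevostyanov slices which are strictly transversal to the same conjugacy class, each with a marked point on that class, are carried to one another by cyclic shifts and conjugations in the normalizer of a maximal torus. This is a group analogue of Kostant's conjugacy theorem for $\mathfrak{sl}_2$-triples. We deduce that each class in an arbitrary sheet or Lusztig stratum $S$ meets the slice $\Sigma$ attached to $S$ in exactly one orbit of a finite group $\Gamma$ generated by these operations, so that $S/G\simeq(S\cap\Sigma)/\Gamma$. This also holds in good characteristic prime to the order of the Weyl group element defining $\Sigma$. The proof of uniqueness is case-free and rests on the Stokes phenomenon.
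\end{abstract}

\section{Introduction}

Katsylo \cite{Ka} proved that the adjoint orbits in a sheet of a complex semisimple Lie algebra cut a suitable Slodowy slice in the orbits of a finite group. This group comes from the centralizer of an $\mathfrak{sl}_2$-triple. By Kostant's conjugacy theorem, the slice through a given nilpotent element is essentially unique.

In a reductive group $G$, Sevostyanov \cite{Se1} attached transversal slices to the elements of the Weyl group; see also \cite{HL,Ma,Du}. He showed in \cite{Se2} that for each of Lusztig's strata \cite{Lu2} there is one such slice which meets all classes of the stratum and has complementary dimension. This existence statement plays the role of the Jacobson--Morozov theorem. It does not say how the points in which a class meets the slice are related.

Carnovale and Esposito \cite{CE1} set out to prove a Katsylo theorem for sheets and strata in $G$. They obtained it for spherical classes, where the intersection is an orbit of a finite subgroup of a maximal torus $T$. For general sheets they described the set of orbits in \cite{CE2}, without slices. The other result in this direction that we know is Lusztig's homogeneity theorem \cite{Lu1}. It treats the unipotent class attached to an elliptic element of the Weyl group, and it is proved case by case, with a computer in the exceptional types.

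Here we treat all conjugacy classes. Subgroups of $T$ are not sufficient, already in $SO_8$ (Remark \ref{rem:so8}). The missing symmetries are the \emph{cyclic shifts}, which take a unipotent factor from the left of an element of the slice to its right. They go back to Brou\'e and Michel \cite{BM} for Deligne--Lusztig varieties, and they also occur in the braiding of Stokes data \cite{Bo}.

Our main result, Theorem \ref{thm:kostant}, is the analogue of Kostant's theorem. If slices $\Sigma$ and $\Sigma'$ are strictly transversal at conjugate points $x$ and $x'$, then a composite of cyclic shifts and conjugations in $N(T)$ maps $(\Sigma,x)$ onto $(\Sigma',x')$. The conjugating element can even be prescribed modulo the identity component of $G^x$, so these operations account for the whole component group of $G^x$. Katsylo's theorem for every sheet and stratum, Theorem \ref{thm:katsylo}, follows. It holds in characteristic zero, and in good characteristic prime to the order of the Weyl group element. We do not treat the remaining primes. Case-by-case results, notably \cite{Se2}, enter only in this last step.

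For the proof, we regard a point of a slice as the Stokes data of a connection on $\C^*$ of slope $1/m$ at infinity. Strict transversality forces this connection to be homogeneous for a grading of a loop algebra. Convexity in the affine building shows that all homogeneous connections obtained from one element of $G$ lie in one connected family. Along this family, Stokes data change by cyclic shifts.

Several ingredients have precedents. Homogeneous connections were studied in \cite{FG,Ch}, and they were related to affine Springer fibres and braids in \cite{BBMY,JY}. Hohl and Jakob \cite{HJ} used Steinberg's section to prove rigidity of Kloosterman connections; we argue in the opposite direction. The use of generic elements of $e+t\g[[t]]$ is due to Kazhdan and Lusztig \cite{KL}, see also \cite{Yu}. Our good pairs are modelled on the good gradings of \cite{EK}, and the semistability arguments on \cite{Ke,Si}.

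\section{Notation}

Let $G$ be a connected reductive group, defined over $\C$ unless otherwise stated. Let $T$ be a maximal torus, with Lie algebra $\tf$ and Weyl group $W$. We denote by $\tN$ the subgroup of $N(T)$ generated by Tits' representatives of the simple reflections and by the elements of finite order in $T$. Centralizers are denoted by superscripts, identity components by $^\circ$, and the adjoint action by a dot. For a reductive Lie algebra $\m$ we put $\m'=[\m,\m]$.

Our arguments are inductive, so we work in a slightly more general setting. A \emph{coset} is a set $D=Mn$, where $M\supset T$ is a Levi subgroup of $G$ and $n\in\tN$ normalizes $M$. The group $M$ acts on $D$ by conjugation. The case of interest is $D=M=G$.

Let $m\geq2$ be an integer, $\theta=2\pi/m$ and $\zeta=\e^{i\theta}$. A nonzero semisimple element $a\in\m'$ is \emph{admissible} (of order $m$) if $\ad a$ has no nonzero purely imaginary eigenvalue on $\m$, and
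$$D_a=\{x\in D~|~x\cdot a=\zeta a\}\neq\emptyset.$$
Put $L_a=M^a$. Let $\n_a\subset\m$ be the sum of the eigenspaces of $\ad a$ for the eigenvalues $\lambda\neq0$ with $\arg\lambda\in(\pi/2-\theta,\pi/2)$, and let $N_a=\exp\n_a$. An element of $D_a$ maps the $\lambda$-eigenspace to the $\zeta^{-1}\lambda$-eigenspace, so $\dim N_a=(\dim M-\dim L_a)/m$. Since $N_a\cdot a=a+\n_a$, we have
$$\Theta_a:=N_aD_a=\{g\in D~|~g\cdot a\in\zeta a+\n_a\}.$$
We write $g\mapsto\bar g$ for the $L_a$-equivariant projection $\Theta_a\to D_a$. If $a\in\tf$, then $D_a$ is again a coset, with Levi subgroup $L_a$.

\section{Slices and cyclic shifts}

We define the \emph{slices} of a coset $D$ recursively.
\begin{itemize}
\item A slice of order $1$ is a set $Zn$, where $n\in\tN\cap D$ fixes all roots of $M$, and $Z=[M,M](T^n)^\circ$.
\item A slice of order $m\geq2$ is a set $N_a\Sigma_1$, where $a\in\tf$ is admissible of order $m$, $\Sigma_1$ is a slice of $D_a$ of order less than $m$, and
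\begin{equation}\label{eq:centre}
\mbox{the eigenvalues of $D_a$ on ${\mathfrak z}(\lf_a)\cap\m'$ have order at most $m$.}
\end{equation}
\end{itemize}

Let $n\in\tN$ represent $w\in W$, and start with $D=G$. Take for $m$ the largest order of an eigenvalue of $w$ on $\tf\cap\m'$. If $m\geq2$, take for $a$ a generic $\zeta$-eigenvector there. By Galois conjugation, $w$ has no eigenvalue of order at least $m$ on $\tf\cap\lf'_a$, so we can continue with $D_a$. We obtain a slice
$$\Sigma_w=N_{a_1}\cdots N_{a_r}Zn.$$
Call a root $\alpha$ positive if the first nonzero number ${\rm Re}\,\alpha(a_j)$ is negative. The roots of $N_{a_1}\cdots N_{a_r}$ are then the negative roots made positive by $w^{-1}$. Thus $\Sigma_w$ is the component through $n$ of the slice in \cite{Se2}, with the eigenvalues of $w$ ordered as they are there. Since $T=(T^w)^\circ\{t\,w(t)^{-1}\}$, the other components, and other representatives of $w$, give $T$-conjugates of $\Sigma_w$.

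\begin{lemma}\label{lem:smooth}
The conjugation maps $M\times\Theta_a\to D$ and $M\times\Sigma\to D$ are smooth, for $a$ admissible and $\Sigma$ a slice.
\end{lemma}
\pf This is essentially in \cite{Se1}; we include the argument for cosets. Let $g\in\Theta_a$. We must show that a $g$-fixed $z\in\m^*$ which vanishes on $\n_a+\lf_a$ is zero.

For an interval $I$, let $V_I$ be the sum of the eigenspaces of $a$ in $\m^*$ whose eigenvalue is nonzero with argument in $I$. Consider the closed intervals with
$$[\pi/2-\theta,\pi/2]\subset I\subset[-\pi/2,3\pi/2-\theta].$$
For these, $V_I$ is $N_a$-stable, so $g^{-1}V_I=V_{I+\theta}$. The largest such $V_I$ contains $z$. Let $I=[\alpha,\beta]$ be the smallest such interval with $z\in V_I$. Then $z\in V_I\cap V_{I+\theta}=V_{[\alpha+\theta,\beta]}$, so $\alpha=\pi/2-\theta$ by minimality. Hence $z\in V_{J+\theta}$ for $J=[\pi/2-\theta,\max(\beta-\theta,\pi/2)]$, and $z=gz\in V_J$. Therefore $\beta=\pi/2$ and $z\in V_{\{\pi/2\}}=0$.

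The claim for slices follows by induction, because $L_a\times N_a\Sigma_1\to\Theta_a$ is a base change of $L_a\times\Sigma_1\to D_a$. In order $1$ it follows from $\tf=(1-n)\tf+\tf^n$.\qed

The fibre of $M\times\Sigma\to D$ over $x\in\Sigma$ has pure dimension $\dim\Sigma$. It is an $M^x$-bundle over the intersection of $\Sigma$ with the class of $x$. Hence $\dim M^x\leq\dim\Sigma$. If equality holds we say that $\Sigma$ is \emph{strictly transversal} at $x$. The intersection is then finite.

For fixed $g\in D$, the variety
$$Y_a=\{c\in M~|~cgc^{-1}\in\Theta_a\}$$
is likewise smooth of pure dimension $\dim N_a+\dim L_a$.

\begin{lemma}\label{lem:strict}
Let $\Sigma=N_a\Sigma_1$ be strictly transversal at $x=cgc^{-1}$. Then $\Sigma_1$ is strictly transversal at $\bar x$,
$$\dim M^x=\dim N_a+\dim L_a^{\bar x},\qquad (L_a^{\bar x})^\circ\subset(M^x)^\circ,$$
and $L_ac(M^g)^\circ$ is open in $Y_a$.
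\end{lemma}
\pf The double coset has dimension $\dim L_a+\dim M^x-\dim L_a^x$, and $L_a^x\subset L_a^{\bar x}$. Hence
$$\dim M^x\leq\dim N_a+\dim L_a^x\leq\dim N_a+\dim L_a^{\bar x}\leq\dim\Sigma,$$
and all these inequalities are equalities.\qed

We now introduce three operations.
\begin{enumerate}
\item[(i)] Conjugation by an element of $\tN\cap M$.
\item[(ii)] Cyclic shifts. Let $0\leq\chi\leq\theta$, with $a$ and $\e^{i\chi}a$ admissible. Write $N_a=N'N''$, where $N'$ corresponds to the arguments in $(\pi/2-\chi,\pi/2)$ and $N''$ to the others. The map
$$\Theta_a\to\Theta_{\e^{i\chi}a},\qquad n'n''\bar g\mapsto n''\bar gn'=n''(\bar gn'\bar g^{-1})\bar g,$$
is an isomorphism over $D_a$. It restricts to an isomorphism of slices.
\item[(iii)] Lifts. Let $y\mapsto f_1(y)yf_1(y)^{-1}$ be a move from $\Sigma_1$ to $\Sigma_1'$ in $D_a$. Then $x\mapsto f_1(\bar x)xf_1(\bar x)^{-1}$ is an isomorphism $N_a\Sigma_1\to N_a\Sigma_1'$.
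\end{enumerate}
Here a \emph{move} between slices is defined, recursively, as a composite of such operations and their inverses. A move has the form $\Phi(x)=f(x)xf(x)^{-1}$, and we regard the morphism $f\colon\Sigma\to M$ as part of it. Slices and moves are specified by sets of roots and elements of $\tN$. They are therefore defined over the ring generated by the roots of unity.

Fix $g\in D$ and $m$. Let $B(g)$ be the set of admissible $b\in\m'$ with $g\in\Theta_b$. Write $b,b'\in B(g)$ as $b=c^{-1}\cdot a$ and $b'=c'^{-1}\cdot a'$ with $a,a'\in\tf$, so that $c\in Y_a$ and $c'\in Y_{a'}$. We say that $b$ and $b'$ are \emph{linked} if there is a composite $(\Phi,f)\colon\Theta_a\to\Theta_{a'}$ of operations (i), (ii) and their inverses such that
$$\mbox{$f(cgc^{-1})c$ and $c'$ lie in the same connected component of $Y_{a'}$.}$$
Any other choice of $(a,c)$ has the form $(n\cdot a,lnc)$, with $n\in\tN\cap M$ and $l$ in the connected group $L_{n\cdot a}$. So the definition is independent of choices. It is an equivalence relation, since $\Phi$ induces an isomorphism $Y_a\to Y_{a'}$.

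\begin{lemma}\label{lem:linked}
\begin{enumerate}
\item Let $b\in B(g)$ and write $g=n'n''\bar g$ as in {\rm(ii)}, with respect to $b$. Then $\e^{i\chi}n'\cdot b$ lies in $B(g)$ and is linked to $b$.
\item The members of a continuous path $b_r$ in $B(g)$ with $\dim L_{b_r}$ constant are linked.
\end{enumerate}
\end{lemma}
\pf The first statement is immediate. For the second, write $b_0=c_0^{-1}\cdot a_0$ with $a_0\in\tf$. The map $M\times\lf_{a_0}\to\m$ is a submersion at $(1,a_0)$. So for small $r$ we have $b_r=c_r^{-1}\cdot a_r$, with $c_r\in M$ and $a_r\in\lf_{a_0}$ continuous. The centralizer of $a_r$ lies in $\lf_{a_0}$ and has the same dimension. Hence $a_r$ is central in $\lf_{a_0}$, and $a_r\in\tf$. By continuity $N_{a_r}=N_{a_0}$, and since $W$ is finite, $D_{a_r}=D_{a_0}$. Thus $c_r$ is a path in $Y_{a_0}=Y_{a_r}$.\qed

\section{Conjugacy classes and homogeneous connections}

In this section $\g$ is any complex semisimple Lie algebra, with Killing form $\kappa$, and $g$ is any automorphism of $\g$. Write $g=s\exp(2\pi i\,\ad e)$, with $s$ semisimple and $e$ nilpotent in $\h=\g^s$. Let $H$ be the connected group of automorphisms with Lie algebra $\h$. Put $d=\dim\g^g=\dim\h^e$.

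\subsection{Loop algebras}

Let $R=\C[t^{\pm1}]$, $t=\e^\tau$ and $\partial=t\,d/dt$. Consider the Lie algebra over $R$
$$\LL=\bigoplus_{c\in\C}\ker(s-\e^{2\pi ic})\,t^c.$$
Fix once and for all an injective $\mathbb Q$-linear map $\varpi\colon\C\to\mathbb R$ with $\varpi(1)=1$, and grade $\LL$ by $\ord(vt^c)=\varpi(c)$. The part of order $0$ is $\h$. Let $\PP$ and $\PP^+$ be the parts of order $\geq0$ and $>0$. They are each other's orthogonal for the constant term of $\kappa$.

Let $\xi\in\h$ be semisimple with real eigenvalues on $\g$. It defines a second grading $\deg=\ord+\ad\xi$. \emph{Subscripts refer to this grading}: for a subspace $E$ we put $E_{<r}=E\cap\bigoplus_{r'<r}\LL_{r'}$, and so on. For an inhomogeneous element, $\ord$ is the lowest order and $\deg$ is the highest degree that occurs.

Let $G_0$ be the connected reductive group of automorphisms with Lie algebra $\LL_0$. Evaluation at $\tau=0$ identifies the $\LL_r$ with the eigenspaces of a semisimple automorphism of $\g$. Hence a nilpotent element of $\LL_r$ lies in a graded $\mathfrak{sl}_2$-triple, and $\LL_r$ contains finitely many nilpotent $G_0$-orbits \cite{Vi}.

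Write $s=\sigma\exp(2\pi i\,\ad\beta)$, with $\sigma$ of finite order and $\beta\in\g^\sigma$ semisimple. Then $t^{-\ad\beta}$ identifies $\LL$ with the usual twisted loop algebra of $\sigma$. The gradings $\ord$ and $\deg$ become the Moy--Prasad gradings at two points $o$ and $o+\xi$ of an apartment. They define filtrations on the completions $\LL^0$ at $t=0$ and $\LL^\infty$ at $t=\infty$. At $t=0$, the parahoric subgroup of $o$ is $P=H\ltimes P^+$, and ${\rm Lie}\,P^+$ is the completion $\widehat\PP^+$ of $\PP^+$.

We define
$$\nu(g)=\inf\{\mbox{$t$-adic valuations of the eigenvalues of $\ad\varphi$}~|~\varphi\in e+\widehat\PP^+\}.$$
This is an invariant of the pair $(\g,g)$. If $g=1$ then $\nu(g)\geq1$. If $\g=0$ then $\nu(g)=\infty$.

A \emph{framed connection} consists of the following data:
\begin{itemize}
\item an algebraic Lie algebra bundle $\EE$ on $\C^*$ with fibre $\g$;
\item a derivation $\nabla$ of $\EE$ extending $\partial$, regular singular at $0$;
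\item an identification with $\g$ of the Lie algebra of multivalued horizontal sections, such that continuation from $\tau-2\pi i$ to $\tau$ acts as $g$.
\end{itemize}
The basic example is $(\LL,\partial+\ad e)$, framed by $v\mapsto\exp(-\tau\,\ad e)v$. The operator $\partial+\ad e$ is invertible on $\PP^+$. So for $\varphi\in e+\PP^+$, a unique element of $P^+$ transforms it into $\partial+\ad\varphi$. By the method of Frobenius this element converges and depends continuously on $\varphi$. We use it to frame $\partial+\ad\varphi$.

\begin{lemma}\label{lem:birkhoff}
A framed connection with a Moy--Prasad filtration on $\EE^\infty$ is isomorphic to $(\LL,\partial+\ad\varphi)$, filtered by $\deg$, for some $\varphi\in e+\PP^+$ and some $\xi$.
\end{lemma}
\pf The framing identifies $(\EE^0,\nabla)$ with $(\LL^0,\partial+\ad e)$. Finite \'etale covers of $\C^*$ and of the punctured disc are the same. So this identification makes $\EE$ the twist of $\LL$ by a torsor under the quasi-split adjoint group $\mathcal G$ of $\LL$. Such torsors are trivial \cite{Pi}. By the Birkhoff decomposition \cite{Ti}, ${\mathcal G}(\C((t)))=P\,{\mathcal G}(R)$, and $P\cap{\mathcal G}(R)$ moves any point of the building at $\infty$ into the standard apartment. We get an isomorphism $\EE\simeq\LL$ which takes the filtration to that of some $\xi$, and which differs from the given one at $0$ by an element of $P$. After composing with an element of $H$, the difference lies in $P^+$.\qed

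\subsection{Semistability}

Let $\nu>0$. A \emph{germ of level $\nu$} is a form of $\g$ over $\C((t^{-1}))$ with a Moy--Prasad filtration and a connection $\nabla$ raising degrees by at most $\nu$. On the associated graded algebra, $\nabla$ induces $\ad\gamma$ for an element $\gamma$ of degree $\nu$, the \emph{leading term}.

Let $U$ be a $\nabla$-stable subspace and $v$ a generator of its top exterior power. Write $\nabla v=cv$, let $c_0$ be the constant term of $c$, and put
$$\delta(U)=\varpi(c_0)-\deg v.$$
This is independent of $v$, and it vanishes on the whole algebra. The germ is \emph{positive} if $\sum_j\delta(F^j)\leq0$ for each $\nabla$-stable decreasing filtration $F$ defined by a cocharacter of the adjoint group.

There is a graded counterpart. For a saturated $\deg$-graded submodule $U\subset\LL$ whose top exterior power is generated by $v$, put $\mu(U)=\ord v-\deg v$. For a cocharacter $\eta$ of $G_0$, let $F^j_\eta$ be the sum of the weight spaces of weight $\geq j$, and put $\mu(\eta)=\sum_j\mu(F^j_\eta)$. We call $\gamma\in\LL_\nu$ \emph{semistable} if $\mu(\eta)\leq0$ whenever $\gamma\in F^0_\eta$.

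The algebra $\PP_0$ is parabolic in $\LL_0$, with Levi factor $\h_0$ and nilradical $\PP^+_0$. Two parabolic subgroups share a maximal torus. So there are $q\in\exp\PP_0^+$ and a cocharacter $\eta'$ of $H^\xi$ with
\begin{equation}\label{eq:split}
F_\eta=qF_{\eta'},\qquad\mu(\eta)=-\kappa(\xi,\eta').
\end{equation}
Thus $\mu(\eta)$ is the scalar product of the direction $\eta$ and the direction towards $o$, at the point $o+\xi$ of the building at $t=0$.

Semistability is an open condition. Indeed, in each flag variety of $G_0$ the filtrations of a given type with $\mu>0$ form a closed union of Schubert cells. Only finitely many such unions, and finitely many $G_0$-orbits of subspaces $F_\eta^0$, occur.

\begin{lemma}\label{lem:ss}
\begin{enumerate}
\item A positive germ has no nonzero horizontal element of negative degree.
\item If $\gamma$ is semistable, then $\ad\gamma$ is injective on $\PP_{<0}$.
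\item Let $\varphi\in e+\PP^+$, and assume that $\nabla=\partial+\ad\varphi$ is regular singular at $\infty$. Then $\delta(U)\leq\mu(\gr\,U)$ for all $\nabla$-stable $U\subset\LL^\infty$. In particular, if $\varphi\in\LL_\nu$ is semistable, then the germ is positive.
\end{enumerate}
\end{lemma}
\pf 1. Let $z$ be such an element. The non-leading coefficients of the characteristic polynomial of $\ad z$ are constants of negative degree, so $z$ is nilpotent. Its Jacobson--Morozov filtration $F$ is $\nabla$-stable. Put $\delta_j=\delta(F^j)-\delta(F^{j+1})$, the invariant of $F^j/F^{j+1}$. For $j>0$, the map $(\ad z)^j$ is a horizontal isomorphism $F^{-j}/F^{-j+1}\to F^j/F^{j+1}$ which lowers degrees. So $\delta_j>\delta_{-j}$ when these spaces are nonzero. Then $\sum_j\delta(F^j)=\sum_jj\delta_j>0$, a contradiction.

2. A homogeneous $z\in\PP_{<0}$ is nilpotent. If $z\neq0$ commutes with $\gamma$, the cocharacter $\eta$ of a graded triple through $z$ satisfies $\gamma\in F_\eta^0$. Now $\ad z$ lowers $\deg$ and does not lower $\ord$. The same computation gives $\mu(\eta)>0$.

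3. By regularity, $U$ corresponds to a monodromy-stable subspace. So it comes from a $\nabla$-stable saturated submodule of $\LL$. Let $v$ generate the top exterior power of this submodule. The lowest order term of $v$ is an eigenvector of $\partial+\ad e$ with eigenvalue $c_0$, so $\varpi(c_0)=\ord v$. The top degree term $v'$ of $v$ generates the top exterior power of $\gr\,U$, and $\ord v\leq\ord v'$. This is the inequality. Finally, for $F$ as in the definition of positivity we have $\gr\,F=F_\eta$ for some $\eta$, and the leading term lies in $F^0_\eta$.\qed

Put $\TT=[e,\h]+\PP^+$ and $\KK=\h^e+\PP^+$.

\begin{lemma}\label{lem:index}
For all $\xi$ and all $\nu>0$,
$$(\dim\TT_{<\nu}-\dim\PP_{<0})+(\dim\PP^+_{\leq0}-\dim\KK_{\leq-\nu})=\dim\LL_{[0,\nu)}-d.$$
\end{lemma}
\pf The contribution of $\PP^+$ to the left side is $\dim\PP^+_{[0,\nu)}+\dim\PP^+_{(-\nu,0]}$. By duality this equals $\dim\LL_{[0,\nu)}-\dim\h_{[0,\nu)}$. The orthogonal of $[e,\h]+\h_{<\nu}$ in $\h$ is $(\h^e)_{\leq-\nu}$. So $\dim[e,\h]_{<\nu}=\dim\h_{<\nu}-d+\dim(\h^e)_{\leq-\nu}$, and the contribution of $\h$ is $\dim\h_{[0,\nu)}-d$.\qed

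\subsection{Good pairs}

A \emph{good pair of level $\nu$} is a pair $(\xi,\gamma)$ such that
$$[\xi,e]=\nu e,\qquad\dim\LL_{[0,\nu)}=d,$$
and $\gamma$ is a semistable element of the affine space $X_\xi=e+\PP^+_\nu$.

\begin{proposition}\label{prop:homog}
Suppose that a framed connection has a filtration at $\infty$ making it a positive germ of level $\nu$, and that the graded pieces of degree in $[0,\nu)$ have total dimension $d$. Then it is isomorphic, with its framing and filtration, to $(\LL,\partial+\ad\gamma)$ for a good pair $(\xi,\gamma)$ of level $\nu$.
\end{proposition}
\pf Write $\nabla=\partial+\ad\varphi$ as in Lemma \ref{lem:birkhoff}, with $\varphi=\sum_{r\leq\nu}\varphi_r$, and put $\gamma=\varphi_\nu$. By Lemma \ref{lem:ss} the maps
$$\nabla\colon\PP_{<0}\to\TT_{<\nu},\qquad\nabla\colon\KK_{\leq-\nu}\to\PP^+_{\leq0}$$
are injective. By Lemma \ref{lem:index} they are bijective.

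Let $V$ be the affine variety of those elements of $\gamma+\PP_{<\nu}$ whose component in $\h$ lies in $\overline{H\cdot e}$. The unipotent group $\exp\PP_{<0}$ acts on $V$ by gauge transformations. The tangent space to $V$ at $\varphi$ lies in $\TT_{<\nu}$, so the orbit of $\varphi$ is open. It is closed by the Kostant--Rosenlicht theorem. Hence it is a connected component of $V$.

The path $\sum_r c^{\nu-r}\varphi_r$, for $0\leq c\leq1$, lies in $V$: for $c>0$ its component in $\h$ is $c^\nu c^{-\ad\xi}e\in H\cdot e$. So the orbit contains $\gamma$, and therefore all of $\gamma+\PP_0^+$. We transform $\varphi$ into $\gamma$, and then restore $e$ and the framing by an element of $H$. This replaces $\xi$ by a conjugate. Now $\gamma\in e+\PP^+$ is homogeneous, so $[\xi,e]=\nu e$.

Let $\gamma\in F^0_\eta$, and take $q$ as in \eqref{eq:split}. The filtration $F_\eta$ is stable under $q\partial q^{-1}=\partial+\ad v$, where $v\in\PP_0^+$. So it is stable under $\partial+\ad(\gamma+v)$, and for this connection $\delta(F^j_\eta)=\mu(F^j_\eta)$. We have just seen that this connection is isomorphic to $\nabla$ as a filtered germ. Positivity gives $\mu(\eta)\leq0$.\qed

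\begin{proposition}\label{prop:good}
Let $(\xi,\gamma)$ be a good pair of level $\nu$.
\begin{enumerate}
\item We have $\nu\leq\nu(g)$, with equality if $\gamma$ is not nilpotent.
\item If $\nu<\nu(g)$, then $G_0\cdot X_\xi$ is dense in $\LL_\nu$, all elements of $\LL_\nu$ are nilpotent, and $\partial+\ad\gamma$ is regular singular at $\infty$.
\item Let $(\xi',\gamma')$ be another good pair of level $\nu$. Let $X\subset X_\xi$ and $X'\subset X_{\xi'}$ be nonempty Zariski open subsets. Then $n\cdot X\cap X'\neq\emptyset$ for some $n\in(H^e)^\circ$.
\end{enumerate}
\end{proposition}
\pf By Lemmata \ref{lem:ss} and \ref{lem:index}, $\ad\gamma\colon\PP_{<0}\to\TT_{<\nu}$ is bijective. Hence $\PP^+_{<\nu}\subset[\KK,\gamma]$. Let $K=(H^e)^\circ\ltimes P^+$. The action map
\begin{equation}\label{eq:dominant}
K\times(X_\xi+\widehat\PP^+_{>\nu})\longrightarrow e+\widehat\PP^+
\end{equation}
then has surjective differential at $(1,\gamma)$, so it is dominant. Here and below we work modulo terms of sufficiently large order, so that all spaces are irreducible varieties.

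1. On the image of \eqref{eq:dominant} all eigenvalues have valuation at least $\nu$, and this is a closed condition. A nonzero eigenvalue of an element of $X_\xi$ has valuation exactly $\nu$.

2. By the last remark, $X_\xi$ consists of nilpotent elements. The orthogonal of $[\LL_0,\gamma]+\PP^+_\nu$ in $\LL_{-\nu}$ is the centralizer of $\gamma$ in $\PP_{-\nu}$, which is zero. This gives the first two claims.

For the third we argue as in \cite{BS}. On an apartment of the building at $\infty$, the least level of the connection is the maximum of $0$ and finitely many affine roots, possibly constant. Its minimum lies in a discrete set which is independent of the apartment. So the level attains a minimum $\nu'\leq\nu$ on the building. If $\nu'=0$, the connection preserves a lattice and is regular singular.

Suppose that $\nu'>0$. The leading term at a minimum is not nilpotent, for otherwise we could lower the level by moving against the cocharacter of a graded triple. By Lemma \ref{lem:birkhoff} there is then a non-nilpotent $\varphi\in e+\PP^+$ of degree $\nu'$ for some grading. The $j$-th coefficient of its characteristic polynomial lies in $R$. It has valuation at least $j\nu(g)$ and degree at most $j\nu'$, so it vanishes. This is a contradiction.

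3. We may assume that $X$ and $X'$ consist of semistable elements. By \eqref{eq:dominant}, for both pairs, there are $\varphi\in e+\widehat\PP^+$ and $k\in K$ with the following property. The lowest term of $\varphi$ at $y=o+\xi$ is some $\gamma_1\in X$, and the lowest term of $k\cdot\varphi$ at $y'=o+\xi'$ is some $\gamma_1'\in X'$.

Let $\Omega$ be the set of points of the building at $t=0$ at which $\varphi$ has depth at least $\nu$. It is convex, and it contains $y$ and $k^{-1}y'$. If $z\in\Omega$, the direction from $y$ to $z$ is a real cocharacter $\eta$ of $G_0$ with $\gamma_1\in F_\eta^0$. In a given maximal torus these $\eta$ form a rational cone. So semistability and \eqref{eq:split} show that $\eta$ has non-positive scalar product with the direction towards $o$. The building is a CAT$(0)$ space, hence
$${\rm dist}(o,z)^2\geq{\rm dist}(o,y)^2+{\rm dist}(y,z)^2.$$
Thus $y$ is the unique point of $\Omega$ nearest to $o$. As $k$ fixes $o$, the same holds for $k^{-1}y'$. Therefore $ky=y'$.

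By the Bruhat decomposition, $\xi$ and $\xi'$ are then $H$-conjugate. The stabilizer of $y'$ in $P$ is generated by $H^{\xi'}$ and by its normal subgroup of elements of positive depth at $y'$. So $k=un$, where $n\in H$, $n\cdot\xi=\xi'$, and $u\in P$ has positive depth at $y'$. Comparing lowest terms we get $n\cdot\gamma_1=\gamma_1'$, and in particular $n\cdot e=e$. The image of $u$ in $H$ is unipotent and fixes $e$, so it lies in $(H^e)^\circ$. So does the image of $k$. Hence $n\in(H^e)^\circ$.\qed

\begin{proposition}\label{prop:exist}
Good pairs exist at every level in the interval $(0,\nu(g))$.
\end{proposition}
\pf Call a good pair \emph{clean} if $\ad\gamma\colon\LL_{r-\nu}\to\LL_r$ is onto for $0<r<\nu$. We describe a way of raising the level. It applies in two cases:
\begin{itemize}
\item $(\xi,\gamma)$ is clean of level $\nu<\nu(g)$, and $[\LL_0,\gamma]=\LL_\nu$;
\item $(\xi,\gamma)=(0,e)$ and $\nu=0$.
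\end{itemize}
In both cases $\gamma$ is nilpotent and $\nabla=\partial+\ad\gamma$ satisfies the positivity inequality, by Proposition \ref{prop:good} and Lemma \ref{lem:ss}. Choose a graded triple $(\gamma,h,\gamma^-)$, with $h=\gamma^-=0$ if $\gamma=0$. For $\varepsilon>0$ consider the Moy--Prasad grading $\deg'=\deg+\frac\varepsilon2\ad h$. We check the hypotheses of Proposition \ref{prop:homog}.

\emph{Level.} The element $h$ is $G_0$-conjugate into $\h_0$. So $\partial=\partial'+\ad v$, where $v\in\LL_0$ and $\partial'$ preserves both $\deg$ and $\deg'$. If $\nu=0$ we take $v=0$. If $\nu>0$, successive gauge transformations of negative degree bring $\nabla$ to the Drinfeld--Sokolov form $\partial'+\ad(\gamma+\varphi)$, with $[\gamma^-,\varphi]=0$ and $\deg\varphi\leq0$. Then $\deg'\varphi\leq0$. In this gauge $\nabla$ has level $\nu+\varepsilon$ for $\deg'$, with leading term $\gamma$.

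\emph{Positivity.} If $U$ is $\nabla$-stable, then $\gr\,U$ is stable under the nilpotent operator $\ad\gamma$. So the top term of a generator of $\det U$ is killed by $\gamma$, and its $h$-weights are non-negative. Hence $\deg'\geq\deg$ on $\det U$, and $\delta(U)$ does not increase.

\emph{Dimension.} Decompose $\LL$ into graded irreducible $\mathfrak{sl}_2$-modules, which we call strings. Let $r^-\leq r^+$ be the extreme degrees of a string. By hypothesis no $r^-$ lies in $(0,\nu]$, and by duality no $r^+$ lies in $[-\nu,0)$. So exactly $d$ strings satisfy $r^-\leq0\leq r^+$. For $\deg'$, a string has step $\nu+\varepsilon$, its lowest degree is at most $r^-$, and its highest degree is at least $r^+$. Let $\varepsilon^*>0$ be the first value at which a string with $r^->0$ has lowest degree $\nu+\varepsilon$. For $0<\varepsilon\leq\varepsilon^*$, the strings meeting the degrees $[0,\nu+\varepsilon)$ are the same $d$ strings, and each meets them once.

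Proposition \ref{prop:homog} now gives clean good pairs of all levels in $(\nu,\nu+\varepsilon^*]$, with the same rank of $\ad\gamma$. At the last level $\nu^*=\nu+\varepsilon^*$ we have $[\LL_0,\gamma]\neq\LL_{\nu^*}$.

If $\nu^*<\nu(g)$, then by Proposition \ref{prop:good} the group $G_0$ has an open orbit in $\LL_{\nu^*}$, and this orbit meets $X_\xi$. Replace $\gamma$ by a generic element of $X_\xi$. The pair is still good and clean, the construction applies again, and the rank of $\ad\gamma$ over $R$ has increased. Starting from $(0,e)$, we therefore cover $(0,\nu(g))$ in finitely many steps.\qed

\section{Slices and Stokes data}

We return to a coset $D=Mn$ and an element $g\in D$. We apply the previous section to $\g=\m'$, with $\nu=1/m$ and $m\geq2$.

Given a framed connection and $z\in\g$, let $z(\tau)$ be the corresponding horizontal section. Its rate of decay along the ray ${\rm Im}\,\tau=m\phi$, as $|t|\to\infty$, is
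$$\rho(z,\phi)=-\lim\frac{\log|z(\tau)|}{m|t|^{1/m}}.$$
The norm is taken in any algebraic trivialization. The limit will exist in the cases we consider. We have
\begin{equation}\label{eq:rho}
\rho(g\cdot z,\phi)=\rho(z,\phi-\theta).
\end{equation}
For semisimple $b\in\g$, decompose $z=\sum z_\lambda$ under $\ad b$ and put
$$\rho_b(z,\phi)=\min\{{\rm Re}(\e^{i\phi}\lambda)~|~z_\lambda\neq0\}.$$
We call $b$ the \emph{Stokes element in direction $\psi$} if $\rho(z,\psi+\phi)=\rho_b(z,\phi)$ for all $z\neq0$ and all $\phi$ in a neighbourhood of $[-\pi,0]$. It is unique. Indeed, since the neighbourhood has length greater than $\pi$, the $\lambda$-eigenspace of $\ad b$ is
\begin{equation}\label{eq:eigen}
\{z~|~\rho(z,\psi+\phi)\geq{\rm Re}(\e^{i\phi}\lambda)\mbox{ for all such }\phi\}.
\end{equation}

For $\gamma\in X_\xi$, write the eigenvalues of $\ad\gamma$ as $\lambda t^{1/m}$. We call $\psi$ \emph{regular} if no nonzero $\e^{i\psi}\lambda$ is purely imaginary.

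\begin{lemma}\label{lem:stokes}
Let $[\xi,e]=\nu e$. Let $X\subset X_\xi$ be the open subset where the multiplicity of the eigenvalue $0$ is least, and assume that its elements are not nilpotent. For $\gamma\in X$ and $\psi$ regular, $\partial+\ad\gamma$ has a Stokes element $b(\gamma,\psi)$. All these elements lie in $B(g)$ and are linked.
\end{lemma}
\pf Put $u=t^{1/m}$. After a gauge transformation by powers of $t$, depending only on $\xi$, the equation for horizontal sections reads
$$dz/du=-m\,(\ad\gamma|_{\tau=0}+C/u)\,z$$
with $C$ constant.

\emph{Existence.} Assume first that $\psi$ is very regular, by which we mean that distinct numbers $\e^{i\psi}\lambda$ have distinct real parts. By the splitting lemma and its summability \cite[Chapters 3 and 8]{Ba}, the system splits along the generalized eigenspaces of $\ad\gamma$ on an open sector containing $\arg u\in[\psi-\pi,\psi]$. The splitting transformation and its inverse are bounded. A nonzero solution in the block of $\lambda$ has norm $\exp(-m{\rm Re}(\lambda u)+o(|u|))$. So the blocks are described by \eqref{eq:eigen}, which shows that they form a Lie algebra grading of $\g$. The derivation acting by $\e^{i\psi}\lambda$ on the block of $\lambda$ is $\ad b$ for some $b\in\g$, and $b$ is the Stokes element.

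\emph{Membership in $B(g)$.} Let $b^\flat=\zeta^{-1}g\cdot b$. By \eqref{eq:rho}, $\rho_b(\cdot,\phi)=\rho_{b^\flat}(\cdot,\phi)$ for $\phi$ in an open interval $J\supset[\theta-\pi,0]$. Order $\C$ by declaring $\lambda\preceq\lambda'$ if ${\rm Re}(\e^{i\phi}(\lambda'-\lambda))\geq0$ on $J$. Then $\ad b$ and $\ad b^\flat$ define the same filtration of $\g$ indexed by $(\C,\preceq)$, and they act by the same scalars on its graded pieces. So $\ad(b^\flat-b)$ strictly raises this filtration. A nonzero $\lambda\succeq0$ has argument in $(\pi/2-\theta,\pi/2)$. Hence $b^\flat\in b+\n_b=N_b\cdot b$. It follows that $b$ is admissible and $g\in\Theta_b$.

\emph{Change of direction.} Let $0\leq\chi\leq\theta$ with $\psi+\chi$ regular, and write $g=n'n''\bar g$ as in (ii). For $\phi$ near $[\chi-\pi,0]$ the element $n'$ preserves $\rho_b(\cdot,\phi)$. For $\phi$ near $[0,\chi]$ the element $n''$ does, and there \eqref{eq:rho} gives
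$$\rho(z,\psi+\phi)=\rho_b(g^{-1}\cdot z,\phi-\theta)=\rho_b(n''^{-1}n'^{-1}\cdot z,\phi).$$
So $\rho(z,\psi+\phi)=\rho_b(n'^{-1}\cdot z,\phi)$ near $[\chi-\pi,\chi]$. That is, $b(\gamma,\psi+\chi)=\e^{i\chi}n'\cdot b$. Thus $b(\gamma,\psi)$ exists for every regular $\psi$. By Lemma \ref{lem:linked} its linkage class is independent of $\psi$.

\emph{Change of $\gamma$.} Fix $\gamma_0\in X$ and a very regular $\psi$ for $\gamma_0$. Consider the space of solutions with decay rate greater than $c$ along a given ray. It varies continuously with $\gamma$ as long as $c$ is not itself a rate, by the roughness of exponential dichotomies \cite[Lecture 4]{Co}. Intersect such spaces for the directions $\psi$ and $\psi-\pi$. We find that the sum of the eigenspaces of $\ad b(\gamma,\psi)$ with eigenvalue near a given eigenvalue of $\ad b(\gamma_0,\psi)$ is continuous at $\gamma_0$.

By the definition of $X$, the centralizer of $b(\gamma,\psi)$ is one of these sums. Hence $b(\gamma,\psi)$ is bounded near $\gamma_0$. Otherwise a normalized limit would be a nonzero nilpotent element in the centre of the Levi subalgebra $\g^{b(\gamma_0,\psi)}$. Any limit point lies in this centre, so it is semisimple. It has the same eigenvalues and eigenspaces as $b(\gamma_0,\psi)$, so it equals $b(\gamma_0,\psi)$. Thus $b(\gamma,\psi)$ is continuous at $\gamma_0$. By the formula for the change of direction, the same holds for every regular $\psi$. Since $X$ is connected, Lemma \ref{lem:linked} completes the proof.\qed

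We call $b\in B(g)$ \emph{tight} if it satisfies \eqref{eq:centre} and
$$\dim M^g=\dim N_b+\dim L_b^{\bar g},\qquad\nu(\bar g|_{\lf_b'})>1/m.$$

\begin{lemma}\label{lem:realize}
If $b\in B(g)$ is tight, then $b=b(\gamma,0)$ for a good pair $(\xi,\gamma)$ of level $1/m$. Here $\gamma$ is not nilpotent, and it lies in the set $X$ of Lemma \ref{lem:stokes}.
\end{lemma}
\pf Write $\g={\mathfrak z}\oplus\lf'\oplus\lf^\perp$, where $\lf=\g^b={\mathfrak z}\oplus\lf'$. Let $\bar\LL$ be the loop algebra of $(\g,\bar g)$. It decomposes accordingly, and it contains $A=b\,t^{1/m}$.

By Proposition \ref{prop:exist} there is a good pair $(\xi_1,\gamma_1)$ of level $\nu=1/m$ for $(\lf',\bar g)$. We grade $\bar\LL$ by means of $\xi_1$. By Proposition \ref{prop:good}, $\nabla_1=\partial+\ad\gamma_1$ is regular singular at $\infty$ in the adjoint representation of $\lf'$, hence on all of $\bar\LL$. Consider the germ
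$$\nabla^\sharp=\nabla_1+\ad A$$
of level $\nu$, with leading term $A+\gamma_1$.

\emph{Dimension.} We compute $\dim\bar\LL_{[0,\nu)}$. By \eqref{eq:centre}, the summand $\mathfrak z$ contributes $\dim{\mathfrak z}^{\bar g}$. The summand $\lf'$ contributes $\dim(\lf')^{\bar g}$. On the third summand $\ad A$ is bijective of degree $1/m$, so it contributes $\dim\lf^\perp/m=\dim N_b$. By tightness the total is $d$.

\emph{Positivity.} After adjoining $t^{1/m}$, the eigenspaces of $\ad A$ are regular singular connections twisted by distinct exponentials. So a $\nabla^\sharp$-stable subspace is stable under $\ad A$ and under $\nabla_1$. The trace of $\ad A$ on it lies in $\C t^{1/m}\cap\C((t^{-1}))=0$, so $\delta$ is the same for both connections.

Let $F$ be a stable filtration and $\gr\,F=F_\eta$. Then $A,\gamma_1\in F_\eta^0$, and Lemma \ref{lem:ss} gives $\sum_j\delta(F^j)\leq\mu(\eta)$. We may assume that $\eta$ fixes $A$. Indeed, conjugating by $\exp(F^1_\eta\cap\bar\LL_0)$, we can make the part of $A$ of positive weight commute with the semisimple part of its component of weight $0$. It then vanishes, because $A$ is semisimple.

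So $\eta$ is a cocharacter of the centralizer of $A$. Applying \eqref{eq:split} there, we get $\mu(\eta)=-\kappa(\xi_1,\eta')$. On each minimal $\bar g$-stable ideal of $\lf'$, the form $\kappa$ is a positive multiple of the Killing form of that ideal. Semistability of $\gamma_1$, applied to the components of a multiple of $\eta$ in these ideals, gives $\mu(\eta)\leq0$.

\emph{Gluing.} The horizontal sections of $\nabla^\sharp$ are $\exp(-mt^{1/m}\ad b)\,z_1(\tau)$, with $z_1$ horizontal for $\nabla_1$. With the framing of $\nabla_1$, the monodromy is $\bar g$ and the decay rates are $\rho_b$ in all directions. Write $g=v\bar g$ with $v\in N_b$. Near the direction $\phi=0$, the element $v$ defines an automorphism of $\nabla^\sharp$ which is asymptotic to the identity.

Glue the two ends of the sector $-\theta-\varepsilon<\phi<\varepsilon$ by this automorphism. By the Malgrange--Sibuya theorem \cite{BV}, the result is a meromorphic connection at $\infty$ which is formally isomorphic to $\nabla^\sharp$. The Lie bracket is retained, since $v$ preserves it. Extend this connection to $\C^*$ with a regular singularity at $0$. We obtain a framed connection with monodromy $g$, and $\rho=\rho_b$ near $[-\theta,0]$. As $v$ preserves $\rho_b(\cdot,\phi)$ near $[\theta-\pi,0]$, equation \eqref{eq:rho} extends this equality to a neighbourhood of $[-\pi,0]$. So $b$ is the Stokes element in direction $0$.

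Proposition \ref{prop:homog} now gives the good pair $(\xi,\gamma)$, together with a graded isomorphism $\LL\simeq\bar\LL$ taking $\gamma$ to $A+\gamma_1$. So $\gamma$ is not nilpotent, and its eigenvalue $0$ has multiplicity $\dim\lf$. Since $\ad(A+\gamma_1)$ is invertible on the summand $\lf^\perp$, a generic element of $\bar\LL_\nu$ is conjugate into the summand $\lf$. There it is the sum of a central and a nilpotent element, by Proposition \ref{prop:good}. So the multiplicity of $0$ is at least $\dim\lf$ on all of $\LL_\nu$, and $\gamma\in X$.\qed

\begin{proposition}\label{prop:tight}
If $g$ has a tight element of order $m$, then $\nu(g)=1/m$. Any two tight elements for $g$ are linked.
\end{proposition}
\pf The first claim follows from Lemma \ref{lem:realize} and Proposition \ref{prop:good}. So two tight elements $b,b'$ have the same order. Let $X,X'$ be the open sets given by Lemma \ref{lem:realize}. By Proposition \ref{prop:good} there are $\gamma\in X$ and $n\in(H^e)^\circ$ with $n\cdot\gamma\in X'$. By Lemma \ref{lem:stokes}, $b$ is linked to $b(\gamma,\psi)$, and $b'$ is linked to $b(n\cdot\gamma,\psi)=n\cdot b(\gamma,\psi)$. The group $(H^e)^\circ$ is the image of the connected group $(M^g)^\circ$. So these two elements are linked, by Lemma \ref{lem:linked}.\qed

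\section{Uniqueness of slices and orbit spaces}

\begin{theorem}\label{thm:kostant}
Let $\Sigma$ and $\Sigma'$ be slices of a coset $D=Mn$, for instance of $G$. Let $c\in M$. Assume that $\Sigma$ is strictly transversal at $x$, and that $\Sigma'$ is strictly transversal at $x'=cxc^{-1}$. Then there is a move $(\Phi,f)\colon\Sigma\to\Sigma'$ with $f(x)\in c(M^x)^\circ$. In particular, $\Phi(x)=x'$.
\end{theorem}
\pf We argue by induction on $\dim M$. We prove at the same time that $\nu(x)\geq1$ if $\Sigma$ has order $1$, and that $\nu(x)=1/m$ if $\Sigma$ has order $m\geq2$.

If $\Sigma=Zn$ has order $1$, strict transversality means that $x$ centralizes $\m'$. Then $\nu(x)\geq1$ and $(M^x)^\circ=Z$. If $\Sigma=N_a\Sigma_1$ has order $m\geq2$, then $a$ is tight for $x$, by Lemma \ref{lem:strict} and induction. So $\nu(x)=1/m$ by Proposition \ref{prop:tight}. In particular, $\Sigma$ and $\Sigma'$ have the same order.

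Suppose that this order is $1$, with $\Sigma=Zn$ and $\Sigma'=Z'n'$. Then $n'n^{-1}\in\tN\cap M$ fixes all roots of $M$. So it is an element of finite order in $T$, and $Z'=Z$. The endomorphism $y\mapsto yny^{-1}n^{-1}$ of the torus $M/Z$ is an isogeny, and it sends $cZ$ to $n'n^{-1}Z$. Hence $cZ$ has finite order, so $c\in tZ$ with $t\in T$ of finite order. Conjugation by $t$ is the required move.

Suppose now that $\Sigma=N_a\Sigma_1$ and $\Sigma'=N_{a'}\Sigma_1'$. The elements $a$ and $c^{-1}\cdot a'$ are tight for $x$, so they are linked. This gives a move $(\Phi_0,f_0)$ from $\Sigma$ to a slice $N_{a'}\Sigma_1''$ such that $f_0(x)$ and $c$ lie in the same component of $Y_{a'}$. This component is smooth, hence irreducible. By Lemma \ref{lem:strict}, the double cosets
$$L_{a'}f_0(x)(M^x)^\circ\quad\mbox{and}\quad L_{a'}c(M^x)^\circ$$
are open in it, so they coincide. Thus $c\in lf_0(x)(M^x)^\circ$ for some $l\in L_{a'}$.

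Put $y=\Phi_0(x)$. Then $x'=lyl^{-1}$ and $\bar x'=l\bar yl^{-1}$. By induction there is a move $(\Phi_1,f_1)\colon\Sigma_1''\to\Sigma_1'$ with $f_1(\bar y)\in l(L_{a'}^{\bar y})^\circ$. By Lemma \ref{lem:strict} this set lies in $l(M^y)^\circ$. Let $(\Phi,f)$ be $\Phi_0$ followed by the lift of $\Phi_1$. Then
$$f(x)=f_1(\bar y)f_0(x)\in l(M^y)^\circ f_0(x)=lf_0(x)(M^x)^\circ=c(M^x)^\circ.$$
\qed

Moves preserve the conjugacy class of the Weyl group element of a slice. Using this, and then taking $\Sigma'=\Sigma$ and $c\in G^x$, we obtain the following.

\begin{corollary}
Let $\Sigma_w$ be strictly transversal at $x$. Then the conjugacy class of $w$ is determined by that of $x$. Moreover, every connected component of $G^x$ contains the value $f(x)$ of a move from $\Sigma_w$ to itself.\hfill$\Box$
\end{corollary}

Now let $G$ be connected and reductive over an algebraically closed field $k$ of characteristic zero or good. Slices and moves are given over $k$ by the same formulas. Recall that a sheet is an irreducible component of the union $G_{(r)}$ of all classes of dimension $r$. We use two known facts.
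\begin{itemize}
\item Each of Lusztig's strata lies in some $G_{(r)}$ and is a union of sheets \cite[Theorem 2.1]{Ca}. Each sheet lies in a stratum.
\item For each stratum there is $w\in W$ such that every class of the stratum meets $\Sigma_w$ and has dimension ${\rm codim}\,\Sigma_w$ \cite[Theorem 5.2]{Se2}.
\end{itemize}
The second fact is stated for semisimple groups. It extends to $G$ on multiplying by $Z(G)^\circ$.

\begin{theorem}\label{thm:katsylo}
Let $S$ be a stratum or a sheet in $G$, and let $\Sigma_w$ be the slice attached to the stratum containing it. Assume that ${\rm char}\,k$ is zero, or is good and does not divide the order of $w$. Then the moves from $\Sigma_w$ to itself act on the affine variety $S\cap\Sigma_w$ through a finite group $\Gamma$, and every conjugacy class in $S$ meets $\Sigma_w$ in exactly one $\Gamma$-orbit. Consequently
$$S/G\simeq(S\cap\Sigma_w)/\Gamma$$
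as a geometric quotient.
\end{theorem}
\pf Put $\Sigma=\Sigma_w$ and $X=S\cap\Sigma$. Lemma \ref{lem:smooth} holds over $k$, with the spaces $V_I$ defined by the same sets of roots. The assumption on the order of $w$ gives $\tf=(1-w)\tf+{\rm Lie}\,(T^w)^\circ$, which is its last step. So all classes meeting $\Sigma$ have dimension at least $r={\rm codim}\,\Sigma$, and $G_{(r)}\cap\Sigma$ is closed in $\Sigma$. As $S$ is closed in $G_{(r)}$, the variety $X$ is affine. Each class in $S$ meets it in a finite nonempty set.

\emph{Finiteness.} The set $E\subset X\times X$ of conjugate pairs is constructible, with finite fibres over $X$. Let $X_i$ be an irreducible component of $X$. The graph of the restriction of a move to $X_i$ is an irreducible component of the closure of $E\cap(X_i\times X)$. So there are finitely many such restrictions, and $\Gamma$ is finite.

\emph{Transitivity.} In characteristic zero this follows from Theorem \ref{thm:kostant} by the Lefschetz principle. In positive characteristic, let $\mathfrak o$ be the integral closure of the ring of Witt vectors of $k$ in an algebraic closure of its fraction field. It is a henselian local ring with residue field $k$, and it contains all roots of unity. We take the split model of $G$ over $\mathfrak o$.

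Let $x,x'\in X$ be conjugate to $su$, a Jordan decomposition with $s\in T$. The Teichm\"uller lift $\tilde s$ of $s$ is killed by the same roots as $s$. The characteristic is good for $(G^s)^\circ$ \cite{MS}. By the Bala--Carter theorem, we may take $u$ to be a Richardson element of a standard distinguished parabolic subgroup of a Levi subgroup of $(G^s)^\circ$. Lift it to an element $\tilde u$ of the same unipotent radical. The Bala--Carter labels, and the dimensions of the corresponding classes, are independent of good characteristic \cite{Pr}. So the class of $\tilde s\tilde u$ has dimension $r$.

By smoothness of $G\times\Sigma\to G$ and Hensel's lemma, $x$ and $x'$ lift to points of $\Sigma({\mathfrak o})$ conjugate to $\tilde s\tilde u$. By Theorem \ref{thm:kostant}, a move takes one lift to the other. This move is defined over $\mathfrak o$, and its reduction takes $x$ to $x'$.

Finally, $G\times X\to S$ is surjective, and it is smooth by base change. By \cite[Lemma 3.2]{CE1}, if such a map is smooth and surjective and each $G$-orbit meets the closed affine subset $X$ in one orbit of a finite group $\Gamma$, then $X/\Gamma$ is a geometric quotient of $S$.\qed

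\begin{remark}\label{rem:so8}
{\rm In contrast with the spherical case, $\Gamma$ cannot be replaced by a subgroup of $T$. Let $G=SO_8(\C)$, and let $w$ be a Coxeter element of the Levi subgroup $GL_3\times GL_1$. Then $m=3$, the element $a$ is regular, and $\dim\Sigma_w=24/3+2=10$.

The slice contains the product of a Steinberg section of $SL_3$ with the centre of $GL_3\times GL_1$. So for $z\neq0,\pm1$ it contains elements $x_\pm=(y_\pm,1)$, with $y_\pm\in GL_3$ regular with eigenvalues $z^{\pm1},1,1$. In $SO_8$, both have eigenvalues $z,z^{-1},1^6$ and Jordan blocks $(2^2,1^2)$ for the eigenvalue $1$. They are therefore conjugate, with centralizers of dimension $10$. They are not conjugate under $T$, since $\det y_+\neq\det y_-$.}
\end{remark}

\end{document}
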